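\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\bf\Large Density Corr\'adi--Hajnal theorem for hypergraph clique counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s Matching Conjecture concerns the density that forces a given number of disjoint edges in an $r$-graph. A conjecture of Lang extends it to vertex-disjoint copies of a complete $r$-partite $r$-graph $F$, and predicts that one of $r$ natural constructions is always asymptotically extremal.

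In this paper, we prove the counterpart of Lang's conjecture for cliques. For every $r\ge2$, every complete $r$-partite $r$-graph $F$, every $s\ge r+1$ and every $t$, we determine up to $o(n^s)$ the maximum number of $s$-cliques in an $n$-vertex $r$-graph without $t+1$ vertex-disjoint copies of $F$. We also describe the nearly extremal $r$-graphs. The main ingredient is a sharp tail inequality, valid at every probability level, for weighted sums of the order statistics of independent nonnegative random variables. The case $s=r$, which is Lang's conjecture itself, is not settled here.
\end{abstract}

\section{Introduction}\label{SEC:Intro}
\subsection{Motivation and main results}
An \textbf{$r$-graph} is a family of $r$-subsets of a finite vertex set, and $K_s^r$ is the complete $r$-graph on $s$ vertices. An \textbf{$F$-tiling} in an $r$-graph $\mathcal H$ is a family of vertex-disjoint copies of $F$. We write $\nu(F,\mathcal H)$ for the largest size of such a family. For $s\ge r$, let $\ex(n,K_s^r,(t+1)F)$ be the largest number of copies of $K_s^r$ in an $n$-vertex $r$-graph $\mathcal H$ with $\nu(F,\mathcal H)\le t$. When $s=r$, this counts edges.

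We study the following question.
\begin{align}\label{prob:main}
\text{How dense can $\mathcal H$ be if $\nu(F,\mathcal H)\le t$, where $t$ may be linear in $n$?}\tag{$\ast$}
\end{align}
For edges of graphs, the answer was found by Erd\H{o}s--Gallai~\cite{EG59} when $F=K_2$. Allen--B\"ottcher--Hladk\'y--Piguet~\cite{ABHP15} settled $F=K_3$ for large $n$, and Hou--Hu--Liu--Zhang~\cite{HHLZ25} settled $F=K_4$ asymptotically. The last two results are density versions of the theorems of Corr\'adi--Hajnal~\cite{CH63} and Hajnal--Szemer\'edi~\cite{HS70}. Grosu--Hladk\'y~\cite{GH12} gave the asymptotic answer for complete bipartite $F$.

For hypergraphs, already the case of a single edge is the Erd\H{o}s Matching Conjecture~\cite{Erd65}. It was recently proved for fixed $r$ and large $t$ by Chi--Sun--Wang~\cite{CSW26}, and for all $n$ above an absolute constant by Iarovikova et al.~\cite{IKK26}. The next natural class consists of the $r$-partite $r$-graphs. For these, Hou--Hu--Li--Liu--Yang--Zhang~\cite{HHLLYZ23} obtained results when $t/n$ is close to either end of its range.

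Throughout, $F$ is the complete $r$-partite $r$-graph with parts of sizes $1\le m_1\le\dots\le m_r$, and $M_i\coloneqq m_1+\dots+m_i$. For $\beta\in[0,1/M_r]$, define
\begin{align*}
\Xi_s(\beta)\coloneqq\max_{i\in[r]}\Pb\big(\Bin(s,\beta M_i)\ge s-r+i\big)
=\max_{i\in[r]}\sum_{j=0}^{r-i}\binom sj(1-\beta M_i)^j(\beta M_i)^{s-j}.
\end{align*}
For such $F$, a conjecture of Lang~\cite{Lang23} says that the extremal edge density is $\Xi_r(t/n)+o(1)$. Lang's formulation covers all $r$-partite $F$, and in that generality it was refuted by Chen--Liu--Sun--Wang~\cite{CLSW25}. For complete $F$, the known cases include $r=2$~\cite{GH12}, two triples sharing a pair~\cite{HSW24}, and equal part sizes, which follows from~\cite{CSW26}.

Density can also be measured by larger cliques, as in the generalized Tur\'an problem~\cite{AS16}. When $F$ is a single edge, Wang~\cite{Wang20} solved this version of~\eqref{prob:main} for graphs, and Liu--Wang~\cite{LW20} solved it for $r$-graphs with $n$ large compared with $t$. Our main result answers it asymptotically for all complete $r$-partite $F$ and all $t$.

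\begin{theorem}\label{THM:Main}
Let $s>r\ge2$, and let $F$ be a complete $r$-partite $r$-graph. Then, uniformly for $0\le t\le n/M_r$,
\begin{align*}
\ex(n,K_s^r,(t+1)F)=\Xi_s(t/n)\binom ns+o(n^s).
\end{align*}
\end{theorem}

The $r$ terms in $\Xi_s$ come from constructions $E_1(n,t),\dots,E_r(n,t)$, described in Section~\ref{SUBSEC:constructions}. There are essentially no other extremal examples.

\begin{theorem}\label{THM:Stability}
Fix $s,r,F$ as above and $\beta\in(0,1/M_r)$. Suppose that $\mathcal H_n$ is an $n$-vertex $r$-graph with $\nu(F,\mathcal H_n)\le\beta n$ and at least $(\Xi_s(\beta)-o(1))\binom ns$ copies of $K_s^r$. Then $\mathcal H_n$ differs in $o(n^r)$ edges from a copy of $E_i(n,\lfloor\beta n\rfloor)$, for some $i=i(n)$ attaining the maximum in $\Xi_s(\beta)$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{THM:Main} has an equivalent form about edges. An $s$-graph of edge density above $\Xi_s(t/n)+o(1)$ has $t+1$ vertex-disjoint copies of $F$ in its $r$-uniform shadow, and this bound is best possible.
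\item Both theorems hold, with the same proofs, for every spanning subgraph $F'$ of $F$ with the following property: for each $i\in[r]$, a set meeting every edge of $F'$ in at least $i$ vertices has size at least $M_i$.
\end{enumerate}

Both theorems rest on the following inequality. For a vector $x$, let $x_{(1)}\ge x_{(2)}\ge\cdots$ be its entries in nonincreasing order.

\begin{theorem}\label{THM:Tail}
Let $k\ge2$ and $0=c_1\le c_2\le\dots\le c_k$. Put $C_j\coloneqq c_1+\dots+c_j$, and assume that $0<C_k<1$. If $X_1,\dots,X_k$ are independent nonnegative random variables with $\Ex X_i\le1$, then
\begin{align}\label{equ:tail}
\Pb\Big(\sum_{i=1}^kc_iX_{(i)}\ge1\Big)\le\max_{j\in[k]}\Pb\big(\Bin(k,C_j)\ge j\big).
\end{align}
For identically distributed variables, equality holds if and only if their law is $(1-C_j)\delta_0+C_j\delta_{1/C_j}$ for some $j$ attaining the maximum.
\end{theorem}

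\noindent\textbf{Other related work}:
Fractional matchings were linked to tails of sums by Alon--Frankl--Huang--R\"odl--Ruci\'nski--Sudakov~\cite{AFHRRS12}. For ordinary sums, sharp bounds are now known. Fu et al.~\cite{FHWYZZ26} proved Feige's conjecture using a theorem of Vlassis--Thomas~\cite{VT26}, Ling~\cite{Ling26} proved Samuels' conjecture, and Chi--Sun--Wang~\cite{CSW26} proved the i.i.d.\ conjecture of \L uczak--Mieczkowska--\v Sileikis~\cite{LMS17}. These results concern equal coefficients $c_i$, and we do not use them.

\subsection{Extremal constructions}\label{SUBSEC:constructions}
Let $i\in[r]$. The vertex set of $E_i(n,t)$ has size $n$ and contains a set $A$ with
\begin{align*}
|A|=\min\{n,\ (t+1)M_i-1\}.
\end{align*}
The edges of $E_i(n,t)$ are the $r$-sets with at least $i$ vertices in $A$.

In a copy of $F$, at most $r-i$ parts can contain a vertex outside $A$. So each copy uses at least $M_i$ vertices of $A$, and $\nu(F,E_i(n,t))\le t$. An $s$-set is a clique exactly when at most $r-i$ of its vertices lie outside $A$. Hence the clique density of $E_i(n,t)$ is
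\begin{align*}
\Pb\big(\Bin(s,tM_i/n)\ge s-r+i\big)+o(1).
\end{align*}
This proves the lower bound in Theorem~\ref{THM:Main}.

\subsection{Setup}\label{SUBSEC:setup}
The following notation is used in Sections~\ref{SEC:Prelim}--\ref{SEC:Global}. Fix an integer $d\ge1$ and $p\in(0,1)$. For $j\in[d]$, let
\begin{align*}
\mathcal Z_j\coloneqq\{z\in[0,1]^d\colon z_1=\dots=z_j=1\}.
\end{align*}
A coordinate of $z$ is \textbf{free} if it lies in $(0,1)$, and $z$ is a \textbf{corner} if it has no free coordinate. Write $|z|\coloneqq z_1+\dots+z_d$.

Let $\Omega\coloneqq(-\infty,0)\cup(1,\infty)$. For $z\in\mathcal Z_1$, $\mu\in(0,1)$ and $\xi\in\Omega$, define
\begin{align*}
W(\xi)\coloneqq\frac{\prod_{i=1}^d|\xi-z_i|}{|\xi-\mu|^{d+2}}\cdot
\begin{cases}1-p,&\text{if }\xi>1,\\ -p,&\text{if }\xi<0,\end{cases}
\qquad\text{and}\qquad
\Phi(z,\mu)\coloneqq\int_\Omega W(\xi)\dd\xi.
\end{align*}
We will repeatedly use that $W(\xi)$ has the same sign as $\xi-v$ for every $v\in[0,1]$.

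By Fact~\ref{FACT:basic} below, the equation $\Phi(z,\mu)=0$ has a unique root $\mu=\mu(z)$. At this root, put
\begin{align*}
\Lambda\coloneqq\partial_\mu\Phi=(d+2)\int_\Omega\frac{W(\xi)}{\xi-\mu}\dd\xi>0,\qquad
\langle f\rangle\coloneqq\frac1\Lambda\int_\Omega fW\dd\xi,\qquad
g(v)=g_z(v)\coloneqq\Big\langle\frac1{\xi-v}\Big\rangle.
\end{align*}
Thus $\langle1\rangle=0$. Since $z_1=1$, the function $g$ is finite on $(0,1]$. Finally, let $q_j$ be the value of $\mu$ at a corner with exactly $j$ ones, and let
\begin{align*}
\sigma_j\coloneqq\min_{j\le i\le d}\frac{q_i}{i}.
\end{align*}

\medskip
\noindent\textbf{Outline of the proof}:
Regularity and linear programming duality turn an $r$-graph with no large $F$-tiling into a weighting of its vertices. This step is standard and follows the approach of~\cite{GH12,AFHRRS12}. In almost every clique, the $r$ lightest vertices satisfy a linear inequality. Since $s>r$, the heaviest vertex has coefficient zero, which leads to Theorem~\ref{THM:Tail}.

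To prove Theorem~\ref{THM:Tail}, we tilt the law of $X_i$ by the factor $1+\tau(X_i-1)$. The product of these factors is familiar from tests for a mean (see~\cite{WR24}). Its derivative in $\tau$ gives a formula of Margulis--Russo type~\cite{Rus81}. Integrating over negative $\tau$ bounds the probability of the event from above, and integrating over positive $\tau$ bounds the probability of its complement from below. The two bounds involve the same nonnegative weights. It therefore suffices to compare two integrals for each fixed value of the remaining $k-1$ variables.

This comparison amounts to a lower bound for $\mu(z)$. Its main step is a lower bound for $g_z(1)$, proved by a variational argument. As in Hoeffding's work on Bernoulli sums~\cite{Hoe56}, we move two coordinates at a time.

\medskip
\noindent\textbf{Organization of the paper}:
Section~\ref{SEC:Prelim} collects the tools and the basic identities. Section~\ref{SEC:Local1} bounds $\mu(z)$ by a linear function, and Section~\ref{SEC:Local2} bounds $g_z(1)$. The three theorems are proved in Section~\ref{SEC:Global}. Section~\ref{SEC:Remarks} discusses the number of phases and the case $s=r$.

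\section{Preliminaries}\label{SEC:Prelim}
The \textbf{density} of disjoint vertex sets $V_1,\dots,V_r$ is the proportion of their transversals that are edges. The tuple is \textbf{$\varepsilon$-regular} if its density changes by at most $\varepsilon$ on passing to any subsets $U_i\subseteq V_i$ with $|U_i|\ge\varepsilon|V_i|$.

\begin{theorem}[Weak regularity lemma, see Chung~\cite{Chu91}]\label{THM:Reg}
For all $r$ and $\varepsilon>0$ there is $\ell_0$ such that every $r$-graph with sufficiently many vertices, say $n$, has a vertex partition $V_0\cup V_1\cup\dots\cup V_\ell$ with the following properties: $1/\varepsilon\le\ell\le\ell_0$, $|V_0|\le\varepsilon n$, $|V_1|=\dots=|V_\ell|$, and all but at most $\varepsilon\ell^r$ of the $r$-tuples of $V_1,\dots,V_\ell$ are $\varepsilon$-regular.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Erd64}]\label{THM:Erdos}
For fixed $r$, $m$ and $\varepsilon>0$, every $r$-graph with $N$ vertices and at least $\varepsilon N^r$ edges contains the complete $r$-partite $r$-graph with parts of size $m$, provided $N$ is large.
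\end{theorem}

The next fact lists the properties of $\mu$ and $g$ that we need. We write $f[v,v']\coloneqq(f(v)-f(v'))/(v-v')$. Note that
\begin{align*}
g[v,v']=\Big\langle\frac1{(\xi-v)(\xi-v')}\Big\rangle
\qquad\text{and}\qquad
g'(v)=\Big\langle\frac1{(\xi-v)^2}\Big\rangle.
\end{align*}

\begin{fact}\label{FACT:basic}
The following statements hold for $z\in\mathcal Z_1$.
\begin{enumerate}[label=(\roman*)]
\item\label{F1} The function $\Phi(z,\cdot)$ is strictly increasing and has a unique root $\mu(z)$. Both $\mu(z)$ and $g_z(1)$ are smooth in $z$, and $\partial\mu/\partial z_i=g(z_i)$ for every free coordinate $z_i$.
\item\label{F2} On $(0,1]$, the function $g$ is positive and strictly convex, and $1/g$ is strictly concave.
\item\label{F3} Let $f$ be a rational function with no pole in the closure of $\Omega$, and with $f(\xi)=O(|\xi|)$ at infinity. Then
\begin{align}\label{equ:parts}
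\Big\langle f'+f\cdot\Big(\sum_{i=1}^d\frac1{\xi-z_i}-\frac{d+2}{\xi-\mu}\Big)\Big\rangle=\frac{f(0)W(0^-)}{\Lambda}.
\end{align}
\item\label{F4} We have
\begin{align}\label{equ:Euler}
\mu(z)=\sum_{i\colon z_i>0}z_i\,g(z_i).
\end{align}
\end{enumerate}
\end{fact}
\begin{proof}[Proof of Fact~\ref{FACT:basic}]
We have $W(\xi)=O(\xi^{-2})$ and $\partial_\mu\Phi>0$. The numerator of $|W|$ is at least $|\xi|^d$ for $\xi<0$, and at least $(\xi-1)^d$ for $\xi>1$. Hence $\Phi\to-\infty$ as $\mu\to0$, and $\Phi\to\infty$ as $\mu\to1$. Both $\Phi$ and $\int W/(\xi-1)$ are affine in each of $z_2,\dots,z_d$ and smooth in $\mu$. Also $\partial_{z_i}W=-W/(\xi-z_i)$. So \ref{F1} follows from the implicit function theorem.

For \ref{F2}, write $g(v)=\Lambda^{-1}\int|W|/|\xi-v|$. This is positive, strictly convex and continuous on $(0,1]$. Moreover $g''(v)=2\Lambda^{-1}\int|W|/|\xi-v|^3$, so the Cauchy--Schwarz inequality gives $2(g')^2<gg''$. Equivalently, $(1/g)''<0$.

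The left side of~\eqref{equ:parts} is $\Lambda^{-1}\int_\Omega(fW)'$. The boundary terms vanish at $\pm\infty$, and also at $1$ because $z_1=1$. This proves \ref{F3}. Taking $f=\xi$, and using $\langle1\rangle=0$ and $(d+2)g(\mu)=1$, gives \ref{F4}.
\end{proof}

\section{Local estimation I: a linear bound for $\mu$}\label{SEC:Local1}
In this section, we show that $\mu(z)\ge\sigma_j|z|$ on $\mathcal Z_j$. We begin with points that have a single free coordinate.

\begin{lemma}\label{LEMMA:one-free}
Suppose that $z\in\mathcal Z_1$ has exactly one free coordinate $b$, and that $g(1)\le g(b)$. Then $\partial^2\mu/\partial b^2<0$ at $z$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:one-free}]
Let $z$ have $j$ ones. Replace each of them by a variable $a$ close to $1$, and replace the range of integration $(1,\infty)$ by $(a,\infty)$. The resulting function $\Phi(a,b,\mu)$ is smooth and homogeneous of degree $-1$. So its root $\mu(a,b)$ is homogeneous of degree $1$. At $a=1$ we have
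\begin{align*}
\Phi_a=-j\Lambda g(1),\qquad\Phi_b=-\Lambda g(b),\qquad\Phi_{bb}=0,\qquad\Phi_{ab}=j\Lambda\,g[b,1].
\end{align*}
If $j\ge2$, then $\Phi_{aa}=j(j-1)\Lambda g'(1)$. If $j=1$, then only the boundary term contributes, and $\Phi_{aa}=\lim_{\xi\downarrow1}W(\xi)/(\xi-1)>0$.

Put $u\coloneqq1/g$, and move $(a,b)$ along a straight line in the direction $(u(1)/j,\,-u(b))$. The first derivative of $\mu$ in this direction is zero. Its second derivative is therefore $-Q$, where
\begin{align*}
Q=\frac1\Lambda\Big(\frac{u(1)^2}{j^2}\Phi_{aa}-\frac{2u(1)u(b)}{j}\Phi_{ab}\Big)
=\frac{u(1)^2\,\Phi_{aa}}{j^2\Lambda}+2u[b,1].
\end{align*}
By assumption, $u[b,1]\ge0$. So $Q>0$ when $j=1$. When $j\ge2$, strict concavity gives $u'(1)<u[b,1]$, and hence
\begin{align*}
Q=2u[b,1]-\Big(1-\frac1j\Big)u'(1)>\Big(1+\frac1j\Big)u[b,1]\ge0.
\end{align*}
Finally, by homogeneity, the Hessian of $\mu(a,b)$ at $a=1$ is the quadratic form $\mu_{bb}\cdot(h_b-bh_a)^2$. It takes a negative value, so $\mu_{bb}<0$.
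\end{proof}

\begin{lemma}\label{LEMMA:linear}
Every $z\in\mathcal Z_j$ satisfies $\mu(z)\ge\sigma_j|z|$. The inequality is strict unless $z$ is a corner.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:linear}]
Over the corners of $\mathcal Z_j$, the minimum of $\mu(z)-\sigma_j|z|$ is zero. So it suffices to show that every minimizer $z$ over $\mathcal Z_j$ is a corner.

Suppose not. Each free coordinate satisfies $g(z_i)=\sigma_j$. Since $\mu(z)-\sigma_j|z|\le0$, it follows from~\eqref{equ:Euler} that $g(1)\le\sigma_j$. By strict convexity of $g$, all free coordinates have the same value $b$, and $g'(b)<0$.

If there is only one free coordinate, then Lemma~\ref{LEMMA:one-free} contradicts minimality. Otherwise, replace two of them by $b+h$ and $b-h$ for a small $h>0$, and call the new point $z'$. Then $|z'|=|z|$ and
\begin{align*}
\Phi(z',\mu(z))=-h^2\Lambda g'(b)>0.
\end{align*}
Hence $\mu(z')<\mu(z)$, which again contradicts minimality.
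\end{proof}

\section{Local estimation II: $g_z(1)$}\label{SEC:Local2}
By~\eqref{equ:Euler}, the ratio $\mu(z)/|z|$ is a weighted average of the values $g(z_i)$. Lemma~\ref{LEMMA:linear} bounds this average from below. In this section, we show that the same bound holds for $g(1)$ whenever $g(1)$ is at most the average. This is what allows us to handle unequal coefficients.

\begin{lemma}\label{LEMMA:slope}
Suppose that $z\in\mathcal Z_j$ is not a corner, and that $g_z(1)|z|\le\mu(z)$. Then $g_z(1)>\sigma_j$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:slope}]
The set $S\coloneqq\{z\in\mathcal Z_j\colon g_z(1)|z|\le\mu(z)\}$ is compact. By~\eqref{equ:Euler}, a corner with $i\ge j$ ones has $g(1)=q_i/i\ge\sigma_j$. So if the lemma fails, then $g_z(1)$ attains its minimum over $S$ at a point $z$ that is not a corner, and this minimum $\theta$ satisfies $\theta\le\sigma_j$. Lemma~\ref{LEMMA:linear} gives
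\begin{align}\label{equ:slack}
\mu(z)>\theta|z|.
\end{align}
Thus the constraint defining $S$ is slack, and $z$ is a local minimum of $g_z(1)$ on $\mathcal Z_j$.

\medskip
\noindent\textbf{Case 1}: $z$ has exactly one free coordinate $b$.

Let $z$ have $i$ ones. By~\eqref{equ:Euler} and~\eqref{equ:slack}, we have $g(b)>g(1)$. As $b$ varies, \eqref{equ:Euler} reads $i\,g_z(1)=\mu-b\,\partial_b\mu$. The derivative of the right side is $-b\,\partial_b^2\mu$, which is nonzero by Lemma~\ref{LEMMA:one-free}. So $z$ is not a local minimum, a contradiction.

\medskip
\noindent\textbf{Case 2}: $z$ has at least two free coordinates.

Let $b$ and $b'$ be the values of two of them. Put $\alpha\coloneqq(d+2)\theta>0$, and define
\begin{align*}
\Psi(z,\mu)\coloneqq\int_\Omega\Big(\frac1{\xi-1}-\frac\alpha{\xi-\mu}\Big)W(\xi)\dd\xi.
\end{align*}
On the hypersurface $\Phi=0$ we have $\Psi=\Lambda\,(g_z(1)-\theta)$. So the restriction of $\Psi$ to this hypersurface has a local minimum, with value zero, at our point. Choose $\eta$ with $\partial_\mu(\Psi+\eta\Phi)=0$ there. Then the derivatives of $\Psi+\eta\Phi$ in the free coordinates vanish as well. Write
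\begin{align*}
\chi(\xi)\coloneqq\frac1{\xi-1}-\frac\alpha{\xi-\mu}+\eta=\frac{P(\xi)}{(\xi-1)(\xi-\mu)},
\end{align*}
where $P$ is a polynomial of degree at most two with $P(\mu)=\alpha(1-\mu)>0$. The conditions above become
\begin{align}\label{equ:stationary}
\langle\chi\rangle=0,\qquad
\Big\langle\frac{(d+2)\chi}{\xi-\mu}-\frac\alpha{(\xi-\mu)^2}\Big\rangle=0,\qquad
\Big\langle\frac\chi{\xi-z_i}\Big\rangle=0\quad\text{for all free }z_i.
\end{align}

\begin{claim}\label{CLAIM:zero}
If $z$ has a zero coordinate, then $\langle\chi/\xi\rangle=0$. Otherwise, $P(0)=0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:zero}]
Apply~\eqref{equ:parts} to $f=(\xi-1)\chi$, for which $f'=\eta-\alpha(1-\mu)/(\xi-\mu)^2$. The expression inside the brackets equals
\begin{align*}
\eta-2\chi+(1-\mu)\Big(\frac{(d+2)\chi}{\xi-\mu}-\frac\alpha{(\xi-\mu)^2}\Big)-\sum_{i\colon z_i<1}\frac{(1-z_i)\chi}{\xi-z_i}.
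\end{align*}
By $\langle1\rangle=0$ and~\eqref{equ:stationary}, only the terms with $z_i=0$ survive. If there are $d_0\ge1$ of them, then $W(0^-)=0$, and we obtain $d_0\langle\chi/\xi\rangle=0$. If there are none, then $W(0^-)\ne0$, and we obtain $f(0)=0$. This means that $P(0)=0$.
\end{proof}

\begin{claim}\label{CLAIM:positive}
The polynomial $P$ is positive on $(0,1)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:positive}]
Suppose not. Since $P(\mu)>0$, we can write $P=(\xi-v)T$, where $v\in(0,1)$ and $T$ is a nonzero polynomial of degree at most one. Then
\begin{align*}
\Big\langle\frac{\chi T}{\xi(\xi-b)}\Big\rangle=\Big\langle\frac{(\xi-v)\,T^2}{(\xi-1)(\xi-\mu)\,\xi\,(\xi-b)}\Big\rangle>0,
\end{align*}
because $(\xi-v)W$ and the denominator are both positive on $\Omega$. On the other hand,
\begin{align*}
\frac T{\xi(\xi-b)}=\frac{T(b)}{b(\xi-b)}-\frac{T(0)}{b\,\xi},
\end{align*}
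and $T(0)=0$ whenever $P(0)=0$. So the same bracket is zero by~\eqref{equ:stationary} and Claim~\ref{CLAIM:zero}, a contradiction.
\end{proof}

A product of five factors of the form $\xi-v$ with $v\in[0,1]$ has the same sign as $W$. Therefore
\begin{align}\label{equ:five}
\Big\langle\frac{\chi P}{\xi(\xi-b)(\xi-b')}\Big\rangle
=\Big\langle\frac{P^2}{(\xi-1)(\xi-\mu)\,\xi\,(\xi-b)(\xi-b')}\Big\rangle>0.
\end{align}
Expand $P/(\xi(\xi-b)(\xi-b'))$ in partial fractions. The coefficient of $1/\xi$ is a multiple of $P(0)$. So, by~\eqref{equ:stationary} and Claim~\ref{CLAIM:zero}, the terms $1/\xi$, $1/(\xi-b)$ and $1/(\xi-b')$ contribute nothing to~\eqref{equ:five}. Hence $b=b'$, and the remaining term is $P(b)/(b(\xi-b)^2)$. By Claim~\ref{CLAIM:positive}, we conclude that
\begin{align*}
\kappa\coloneqq\Big\langle\frac\chi{(\xi-b)^2}\Big\rangle>0.
\end{align*}

Now keep $\mu$ fixed, and replace the two coordinates by $b+e+h$ and $b+e-h$. For small $h$, the implicit function theorem gives $e=O(h^2)$ such that $\Phi$ remains zero. The function $\Psi+\eta\Phi$ is affine in each of the two coordinates. At $z$, its value and its first derivatives vanish, and its mixed derivative is $\Lambda\kappa$. So at the new point
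\begin{align*}
\Psi=\Psi+\eta\Phi=\Lambda\kappa\,(e^2-h^2)<0
\end{align*}
for small $h\ne0$. This contradicts local minimality and completes the proof of Lemma~\ref{LEMMA:slope}.
\end{proof}

\section{Global estimation}\label{SEC:Global}
\subsection{An inequality for $\mu$}
In this subsection, we extend Lemma~\ref{LEMMA:linear} to unequal coefficients.

\begin{proposition}\label{PROP:mu}
Let $0\le\gamma_1\le\dots\le\gamma_d$, and suppose that $\Gamma_j\coloneqq\gamma_1+\dots+\gamma_j\le q_j$ for all $j\in[d]$. Then every $z\in\mathcal Z_1$ satisfies
\begin{align*}
\mu(z)\ge\sum_{i=1}^d\gamma_iz_{(i)}.
\end{align*}
Equality holds only if $z$ is a corner whose number $j$ of ones satisfies $\Gamma_j=q_j$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:mu}]
By symmetry, we may restrict to the compact set $1=z_1\ge\dots\ge z_d\ge0$. The statement is clear at corners. If it fails elsewhere, then $\mu(z)-\sum_i\gamma_iz_i$ attains a nonpositive minimum at a point $z$ that is not a corner. Let $z$ have exactly $j$ ones.

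For a value $v\in(0,1)$ taken by $z$, let $B\coloneqq\{i\colon z_i=v\}$. The coordinates in $B$ can be moved together in either direction without changing the order. So minimality gives $|B|\,g(v)=\sum_{i\in B}\gamma_i$. Since the $\gamma_i$ are nondecreasing, it follows that $g(v)\ge\Gamma_j/j$. Substituting into~\eqref{equ:Euler}, we obtain
\begin{align*}
j\,g(1)-\Gamma_j=\mu(z)-\sum_i\gamma_iz_i\le0.
\end{align*}
Thus $g(1)\le\Gamma_j/j\le g(z_i)$ for every free coordinate $z_i$. By~\eqref{equ:Euler} again, $g(1)|z|\le\mu(z)$. Lemma~\ref{LEMMA:slope} now yields
\begin{align*}
g(1)>\sigma_j\ge\min_{i\ge j}\frac{\Gamma_i}i=\frac{\Gamma_j}j,
\end{align*}
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:Tail}}
Let $p\in(0,1)$ be the right side of~\eqref{equ:tail}, and let $d\coloneqq k-1$. For a vector $z$ of any length, put
\begin{align*}
w_\tau(z)\coloneqq\prod_i\big(1+\tau(z_i-1)\big).
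\end{align*}
If $z_{(1)}>1$, define $D(z)$ as below. Define $U(z)$ for every $z$:
\begin{align*}
D(z)\coloneqq\int_{-1/(z_{(1)}-1)}^0w_\tau(z)\dd\tau,\qquad U(z)\coloneqq\int_0^1w_\tau(z)\dd\tau.
\end{align*}
Let
\begin{align*}
\mathcal E\coloneqq\Big\{x\in[0,\infty)^k\colon\sum_{i=1}^kc_ix_{(i)}\ge1\Big\}
\quad\text{and}\quad
\mathcal P\coloneqq\Big\{z\in[0,\infty)^d\colon\sum_{i=1}^dc_{i+1}z_{(i)}\ge1\Big\}.
\end{align*}
Write $x_{-i}$ for $x$ with its $i$th entry deleted. Since $c_1=0$, we have $x_{-i}\in\mathcal P$ for all $x\in\mathcal E$ and all $i$. Every $z\in\mathcal P$ has $z_{(1)}\ge1/C_k>1$. In particular, $D$ is defined and bounded on $\mathcal P$.

\begin{lemma}\label{LEMMA:ratio}
Every $z\in\mathcal P$ satisfies $(1-p)D(z)\le pU(z)$. If equality holds, then for some $j\ge2$ attaining the maximum in~\eqref{equ:tail}, the vector $z$ has $j-1$ entries equal to $1/C_j$ and all other entries zero.
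\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:ratio}]
Consider any $z\in[0,\infty)^d$ with $a\coloneqq z_1=z_{(1)}>1$, and let $\mu\coloneqq1/a$. The substitution $\tau=\mu/(\mu-\xi)$ gives
\begin{align}\label{equ:substitution}
(1-p)D(z)-pU(z)=\mu\,\Phi(z/a,\mu).
\end{align}
If $z/a$ is a corner with $j$ ones, then the substitution $y=\mu+\tau(1-\mu)$ gives
\begin{align*}
\frac{D(z)}{D(z)+U(z)}=\frac{\int_0^\mu y^j(1-y)^{d-j}\dd y}{\int_0^1y^j(1-y)^{d-j}\dd y}=\Pb\big(\Bin(k,\mu)\ge j+1\big).
\end{align*}
Hence $\Pb(\Bin(k,q_j)\ge j+1)=p$. By the choice of $p$, we have $C_{j+1}\le q_j$ for all $j\in[d]$. So Proposition~\ref{PROP:mu} applies with $\gamma_i=c_{i+1}$. For $z\in\mathcal P$, it gives
\begin{align*}
\mu(z/a)\ge\frac1a\sum_{i=1}^dc_{i+1}z_{(i)}\ge\frac1a.
\end{align*}
Therefore $\Phi(z/a,1/a)\le0$. The lemma follows from~\eqref{equ:substitution} and the equality case of Proposition~\ref{PROP:mu}.
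\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Tail}]
The set $\mathcal E$ is increasing. So, by adding nonnegative constants, we may assume that $\Ex X_i=1$ for all $i$. We use the identity
\begin{align*}
\sum_{i=1}^k(x_i-1)\,w_\tau(x_{-i})=\partial_\tau w_\tau(x).
\end{align*}
Integrating it over $[0,1]$ gives
\begin{align}\label{equ:up}
\sum_{i=1}^k(x_i-1)\,U(x_{-i})=\prod_{i=1}^kx_i-1\ge-1\qquad\text{for all }x\in[0,\infty)^k.
\end{align}
Next, let $x\in\mathcal E$, say with $x_1\ge\dots\ge x_k$. Then $x_2>1$. Put $\tau_i\coloneqq-1/(x_i-1)$ for $i=1,2$. We have $\tau_2\le\tau_1$ and $w_{\tau_1}(x)=0$, while $w_\tau(x_{-1})>0$ for $\tau\in(\tau_2,0)$. Integrating the identity over $[\tau_1,0]$ gives
\begin{align}\label{equ:down}
\sum_{i=1}^k(x_i-1)\,D(x_{-i})=1+(x_1-1)\int_{\tau_2}^{\tau_1}w_\tau(x_{-1})\dd\tau\ge1\qquad\text{for all }x\in\mathcal E.
\end{align}

Let $X\coloneqq(X_1,\dots,X_k)$, and define
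\begin{align*}
\omega_i\coloneqq\Ex\big[(X_i-1)\one_{\mathcal E}(X)\mid X_{-i}\big].
\end{align*}
By independence, this is the covariance of two nondecreasing functions of $X_i$. So $\omega_i\ge0$. Also, $\omega_i=0$ when $X_{-i}\notin\mathcal P$, and we set $D\coloneqq0$ outside $\mathcal P$. Since $\Ex X_i=1$, we have
\begin{align*}
\Ex\big[(X_i-1)(1-\one_{\mathcal E}(X))\mid X_{-i}\big]=-\omega_i.
\end{align*}
Take expectations of~\eqref{equ:down} on $\mathcal E$, and of~\eqref{equ:up} on its complement. All terms are integrable, because $D$ is bounded and $U$ is affine in each variable. We obtain
\begin{align}\label{equ:two}
\Pb(X\in\mathcal E)\le\sum_{i=1}^k\Ex[\omega_iD(X_{-i})]
\qquad\text{and}\qquad
\Pb(X\notin\mathcal E)\ge\sum_{i=1}^k\Ex[\omega_iU(X_{-i})].
\end{align}
By Lemma~\ref{LEMMA:ratio}, it follows that $(1-p)\Pb(X\in\mathcal E)\le p\,\Pb(X\notin\mathcal E)$. This is~\eqref{equ:tail}.

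It remains to find the equality cases for i.i.d.\ variables. The stated laws clearly give equality. Conversely, suppose that equality holds, and first assume that the mean is $1$. Then, almost surely,
\begin{enumerate}[label=(\alph*)]
\item $X_{(1)}=X_{(2)}$ if $X\in\mathcal E$, by~\eqref{equ:down};
\item $X_{(k)}=0$ if $X\notin\mathcal E$, by~\eqref{equ:up};
\item $X_{-k}$ has the form described in Lemma~\ref{LEMMA:ratio} if $\omega_k>0$.
\end{enumerate}
By~\eqref{equ:two} and symmetry, $\omega_k>0$ with positive probability. So for some maximizing $j$, with $a\coloneqq1/C_j$, the vector $X_{-k}$ has $j-1$ entries $a$ and $k-j$ zeros with positive probability. In particular, $a$ is an atom of the law, and so is $0$ if $j<k$. Note that $c_j>0$.

By (a), the law has no mass above $a$. Suppose that it has mass in $(0,a)$. If $j=k$, then the vectors $(a,\dots,a,v)$ with $0<v<a$ contradict (b). If $j<k$, consider the vectors with $j-1$ entries $a$, one entry in $(0,a)$, and $k-j-1$ zeros. Appending $a$ gives a point of $\mathcal E$, whereas appending $0$ does not. So $\omega_k>0$ for these vectors, contradicting (c). Hence the law is supported on $\{0,a\}$, and its mean determines it.

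If the original mean were less than $1$, then the shifted law would attain equality and have no atom at $0$. We have just shown that this is impossible.
\end{proof}

\subsection{Proof for the main results}
We return to hypergraphs. Given vertex weights $w$, call an $r$-set \textbf{covered} if its weights $x_1\ge\dots\ge x_r$ satisfy $\sum_im_ix_i\ge1$.

\begin{lemma}\label{LEMMA:cover}
Let $\varepsilon\in(0,1/2)$, and let $n$ be large. Every $n$-vertex $r$-graph $\mathcal H$ has weights $w\colon V(\mathcal H)\to[0,1]$ such that $\sum_vw(v)\le\nu(F,\mathcal H)+3\varepsilon n$, and all but at most $5\varepsilon n^r$ edges are covered.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:cover}]
Take the partition from Theorem~\ref{THM:Reg}, and let $N\coloneqq|V_1|$. Let $R$ be the $r$-graph on $[\ell]$ formed by the $\varepsilon$-regular tuples of density at least $2\varepsilon$. All but at most $5\varepsilon n^r$ edges of $\mathcal H$ are transversals of such tuples.

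Consider the following linear program. It has a variable $y_e\ge0$ for each ordering $e=(e_1,\dots,e_r)$ of an edge of $R$. It maximizes $\sum_ey_e$ subject to
\begin{align*}
\sum_{i=1}^r\ \sum_{e\colon e_i=a}m_iy_e\le1\qquad\text{for every }a\in[\ell].
\end{align*}
Let $y$ be an optimal solution, with value $\nu^*$. For each $e$ in turn, we greedily choose $\lfloor(1-\varepsilon)Ny_e\rfloor$ disjoint copies of $F$ whose $i$th part lies in $V_{e_i}$. This is always possible. Indeed, at least $\varepsilon N$ vertices of each class remain unused, the unused sets have density at least $\varepsilon$, and Theorem~\ref{THM:Erdos} applies to the transversal edges between them. Hence $\nu(F,\mathcal H)\ge(1-\varepsilon)N\nu^*-\ell^r$, and so $N\nu^*\le\nu(F,\mathcal H)+3\varepsilon n$.

By duality, there is $w\colon[\ell]\to[0,\infty)$ of total weight $\nu^*$ with $\sum_im_iw(e_i)\ge1$ for every ordered edge $e$. Since $m_i\ge1$, we may truncate $w$ at $1$. Give each vertex of $V_a$ the weight $w(a)$ for $a\in[\ell]$, and give each vertex of $V_0$ the weight $0$.
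\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main}]
The lower bound was shown in Section~\ref{SUBSEC:constructions}. Since $\Xi_s$ is continuous, it suffices for the upper bound to consider a sequence of $r$-graphs $\mathcal H_n$ with $\nu(F,\mathcal H_n)\le(\beta+o(1))n$, where $\beta\in[0,1/M_r]$. The case $\beta=1/M_r$ is trivial, so assume that $\beta<1/M_r$.

Apply Lemma~\ref{LEMMA:cover} with $\varepsilon\to0$ slowly. Let $\lambda_n$ be the law of the weight of a uniformly random vertex. Passing to a subsequence, we may assume that $\lambda_n$ converges weakly to a law $\lambda$ on $[0,1]$. The mean of $\lambda$ is at most $\beta$.

Only $o(n^s)$ cliques contain an uncovered edge. In every other clique, the $r$ lightest vertices form a covered edge. So its weight vector belongs to the closed set
\begin{align*}
\mathcal K\coloneqq\Big\{x\in[0,1]^s\colon\sum_{i=1}^rm_ix_{(s-r+i)}\ge1\Big\}.
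\end{align*}
Consequently, the clique density of $\mathcal H_n$ is at most
\begin{align*}
\lambda_n^{\otimes s}(\mathcal K)+o(1)\le\lambda^{\otimes s}(\mathcal K)+o(1).
\end{align*}
If $\beta=0$, then $\lambda^{\otimes s}(\mathcal K)=0$. Otherwise, apply Theorem~\ref{THM:Tail} to the weights divided by $\beta$, with $k=s$ and
\begin{align*}
(c_1,\dots,c_s)=(\underbrace{0,\dots,0}_{s-r},\beta m_1,\dots,\beta m_r).
\end{align*}
Here $c_1=0$ because $s>r$. We obtain $\lambda^{\otimes s}(\mathcal K)\le\Xi_s(\beta)$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Stability}]
It suffices to prove the conclusion along a subsequence of any given subsequence. Choose weights and a limit $\lambda$ as above. Now $\lambda^{\otimes s}(\mathcal K)=\Xi_s(\beta)$. So Theorem~\ref{THM:Tail} gives
\begin{align*}
\lambda=(1-\beta M_i)\,\delta_0+\beta M_i\,\delta_{1/M_i}
\end{align*}
for some maximizing $i$. Thus there is a set $A$ of size $(\beta M_i+o(1))n$ whose vertices have weight $1/M_i+o(1)$, while all but $o(n)$ of the other vertices have weight $o(1)$.

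Let $\mathcal A$ be the $r$-graph of all $r$-sets with at least $i$ vertices in $A$. Put $M_0\coloneqq0$. Since $M_{i-1}/M_i<1$, only $o(n^r)$ covered $r$-sets lie outside $\mathcal A$. Hence $|\mathcal H_n\setminus\mathcal A|=o(n^r)$.

The $r$-graph $\mathcal A$ has $(\Xi_s(\beta)+o(1))\binom ns$ cliques. So all but $o(n^s)$ of them are also cliques of $\mathcal H_n$. Each edge of $\mathcal A$ lies in at least $\binom{|A|-r}{s-r}$ of these cliques, and therefore $|\mathcal A\setminus\mathcal H_n|=o(n^r)$. Finally, $\mathcal A$ differs in $o(n^r)$ edges from a copy of $E_i(n,\lfloor\beta n\rfloor)$.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}
$\bullet$ In the Erd\H{o}s Matching Conjecture, only $E_1$ and $E_r$ are extremal. For cliques, all $r$ constructions can be needed. Let $F$ be a single edge, and let $s$ be large. For small $\beta$, the $i$th term of $\Xi_s(\beta)$ is close to $\binom s{r-i}(i\beta)^{s-r+i}$. So the $i$th and $(i+1)$st terms cross when $\beta$ is of order $s\,(i/(i+1))^s$. These crossing points increase with $i$, and each construction is optimal on some interval.

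\medskip
\noindent$\bullet$ We have not proved the case $s=r$ of Theorem~\ref{THM:Main}. It would follow from~\eqref{equ:tail} for i.i.d.\ variables without the assumption $c_1=0$. For equal coefficients, this is the theorem of Chi--Sun--Wang~\cite{CSW26}.

A proof of that extension must use that the variables have the same law. To see this, take $k=2$ and $c_1=c_2=2/5$. Let $X_1=1$, and let $X_2$ equal $3/2$ with probability $2/3$ and $0$ otherwise. Then the left side of~\eqref{equ:tail} is $2/3$, while the right side is $16/25$. So the assumption $c_1=0$ cannot be dropped from Theorem~\ref{THM:Tail} as stated.

\end{document}
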